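\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dft}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uin}{u_{\mathrm{in}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{The plastic Burgers equation with optimal initial data\\ -- Well-posedness, regularity, and the rate of the plastic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
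\maketitle

\begin{abstract}
Liu, Thomas, and Titi proposed the Burgers equation with a $1$-Laplacian stress as a toy model for sea ice, and constructed solutions for $\BV$-data that obey a compatibility condition. We solve the Cauchy problem for the largest possible class of data. With no condition at spatial infinity, every entropy solution has an initial trace and is determined by it. The traces are exactly the lower semicontinuous potentials that are admissible for the inviscid Burgers equation. Solutions instantly become locally piecewise monotone, on a length scale of optimal order, and the stress becomes locally Lipschitz in space. Integrable data come to rest in finite time. Within the original solution class, we replace the compatibility condition by a necessary and sufficient one. Finally, the whole family of viscoplastic approximations converges, and for $\BV$-data the sharp rate in $L^2$ is $\eps^{1/4}$.

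\bigskip
\noindent{\bf Keywords:} plastic Burgers equation; total variation flow with advection; initial trace; uniqueness; facets; singular limit.\\
{\bf MSC2020:} 35A02, 35B25, 35B65, 35K67, 35L65, 35Q86.
\end{abstract}

\section{Introduction}

Hibler's model \cite{Hib79} treats sea ice as a plastic continuum. Its stress is a subgradient of a positively $1$-homogeneous potential, and so is multivalued wherever the ice moves rigidly. Recent work on the unregularized two-dimensional stress includes \cite{DGH25,Sch26}. To isolate the interaction of such a stress with advection, Liu, Thomas, and Titi \cite{LTT26} considered the \emph{plastic Burgers equation}
\begin{equation}\label{PB}
\dt u+\dx(u^2/2)=\dx R,\qquad R\in\Sign(\dx u),\qquad t>0,\ x\in\R,
\end{equation}
where $\Sign$ is the subdifferential of $|\cdot|$. They approximate it by the viscoplastic equation
\begin{equation}\label{VP}
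\dt u^\eps+\dx\big((u^\eps)^2/2\big)=\dx\sigma_\eps(\dx u^\eps),\qquad
\sigma_\eps(w):=s_\eps(w)+\eps w,\quad s_\eps(w):=\frac{w}{\sqrt{w^2+\eps^2}}.
\end{equation}
Their main result \cite[Thm.~1.2]{LTT26} gives a solution of \eqref{PB}, as the limit of a subsequence, for data $\uin\in L^\infty\cap\BV\cap L^2$ such that
\begin{equation}\label{compat}
\big\|-\dx(\uin^2/2)+\dx(\dx\uin/|\dx\uin|)\big\|_{L^1(\R)}<\infty .
\end{equation}
They do not address uniqueness. The purpose of this paper is to find all admissible data, to prove uniqueness for all of them, and to determine how fast \eqref{VP} converges.

\subsection{Conservation laws with total variation diffusion}

The closest earlier work besides \cite{LTT26} is that of Bouchut, Doyen, and Eymard \cite{BDE14,BDE17}. They prove existence and uniqueness of Kru\v{z}kov-type entropy solutions for scalar conservation laws with a $1$-Laplacian, for bounded data. The erratum \cite{BDE17} removes the assumptions of bounded variation and compact support made in \cite{BDE14}. Their theory covers several dimensions and general fluxes, which ours does not. For \eqref{PB} we go beyond it by admitting unbounded, growing, and measure data, by showing that the resulting class is maximal, and by the regularity and rate estimates below. The idea of constructing solutions by splitting is taken from their work.

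Each half of \eqref{PB} is well understood separately. For the Burgers equation, see \cite{Daf,Eva10} for the Hopf--Lax formula, \cite{LP84} for measure data, and \cite{Str02} for uniqueness without growth conditions. For the total variation flow, see \cite{BCN02} for locally integrable data and \cite{BF12,KMR13,MR16} for facets and extinction in one dimension. We use the description of the one-dimensional resolvent given by Bonforte and Figalli \cite{BF12}, and we extend their mass-loss formula to \eqref{PB}. For the total variation flow, a bound $|\dt u|\le C\|\uin\|_\infty/t$ follows from homogeneity \cite{BC81}. Equation \eqref{PB} is not homogeneous and its shocks can shorten facets, but we obtain the same bound for $\dx R$, in a local form.

\subsection{Outline and main results}

In Section~\ref{sec:ex} we construct solutions by alternating Burgers steps and plastic steps. The key estimate follows a narrow peak backwards in time: Oleinik's inequality keeps it narrow, while the stress makes it higher than is possible. Section~\ref{sec:un} treats traces and uniqueness. There we work with a primitive of $u$, which stays within distance $t$ of the Burgers potential, however fast the datum grows. Section~\ref{sec:R} describes the stress, and Section~\ref{sec:rate} treats the limit $\eps\to0$.

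We write $D_T:=(0,T)\times\R$ for $0<T\le\infty$, $\Var f:=|\D f|(\R)$, and $\osc f:=\sup f-\inf f$. The space $\BV(\R)$ consists of the integrable functions with $\Var f<\infty$. Our notion of solution is a local version of \cite[Def.~1.1]{LTT26}.

\begin{dft}[Solution]\label{def:sol}
A pair $(u,R)\in L^\infty_\loc(D_T)\times L^\infty(D_T)$ is a \emph{solution} of \eqref{PB} if
\begin{enumerate}
\item $\dt u+\dx(u^2/2)=\dx R$ in the sense of distributions;
\item the distribution $\D_xu$ is locally bounded from above in $D_T$;
\item for a.e.\ $t$, the function $R(t,\cdot)$ is continuous, $|R|\le1$, and $R\,\D_xu=|\D_xu|$ as measures on $\R$.
\end{enumerate}
\end{dft}

We call item~3 the \emph{flow rule}. By item~1 there is a locally Lipschitz \emph{potential} $U$, unique up to a constant, with
\begin{equation}\label{HJ}
\dx U=u,\qquad \dt U+u^2/2=R .
\end{equation}
By item~2, $U(t,\cdot)$ is locally semiconcave, so $u(t):=\dx U(t,\cdot)\in\BV_\loc(\R)$ is defined for every $t$. Let
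\[
Q_tG(x):=\inf_{y\in\R}\Big(G(y)+\frac{(x-y)^2}{2t}\Big),
\]
and let $\mathcal A_T$ be the set of lower semicontinuous $U_0:\R\to(-\infty,\infty]$, $U_0\not\equiv\infty$, such that
\begin{equation}\label{AT}
\liminf_{|x|\to\infty}\frac{U_0(x)}{x^2}\ge-\frac1{2T}.
\end{equation}
For $U_0\in\mathcal A_T$, the function $Q_tU_0(x)$ is finite and continuous on $D_T$, and it increases to $U_0(x)$ as $t\downarrow0$ \cite[Thm.~1.25]{RW98}.

\begin{thm}[Well-posedness for optimal data]\label{thm:main}
Let $0<T\le\infty$.
\begin{enumerate}
\item \emph{Trace.} The potential of every solution on $D_T$ converges pointwise, as $t\downarrow0$, to some $U_0\in\mathcal A_T$, and
\begin{equation}\label{sandwich}
|U(t,x)-Q_tU_0(x)|\le t\quad\text{in }D_T.
\end{equation}
\item \emph{Existence.} Every $U_0\in\mathcal A_T$ is the trace of a solution on $D_T$.
\item \emph{Uniqueness.} If the traces of two solutions satisfy $\tilde U_0+c_1\le U_0\le\tilde U_0+c_2$ with constants $c_1,c_2$, then $\osc(U(t)-\tilde U(t))\le c_2-c_1$ for all $t$. In particular, $U_0$ determines $u$. It also determines $R(t)$ for a.e.\ $t$ at which $u(t)$ is not constant.
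\item \emph{Regularity.} Every solution satisfies $\D_xu\le1/t$. If $M>0$ and
\begin{equation}\label{box}
|u|\le M\quad\text{a.e.\ in }(t/3,t)\times(x-t/M,x+t/M),
\end{equation}
then $u(t)$ is monotone on every open interval of length $t/(5M)$ that contains $x$. For a.e.\ $t$, the stress $R(t,\cdot)$ is piecewise affine, and \eqref{box} implies $|\dx R(t,x)|\le10M/t$ wherever this derivative exists.
\item \emph{Integrable data.} If $U_0$ is a primitive of $\uin\in L^1_\loc(\R)$, then $u(t)\to\uin$ in $L^1_\loc(\R)$ as $t\downarrow0$, and $|u|\le\|\uin\|_\infty$. For data in $L^1(\R)$ the solutions lie in $\mathrm C([0,\infty);L^1(\R))$ and form a contraction semigroup there.
\item \emph{Extinction.} If $U_0$ is bounded, then $\osc U(t)\le(\osc U_0-2t)^+$, with equality if $U_0$ is also monotone.
\end{enumerate}
\end{thm}

Thus a datum $\uin\in L^1_\loc(\R)$ has a solution on $D_T$ if and only if its primitive satisfies \eqref{AT}, and then the velocity is unique. Every integrable datum is at rest from time $\frac12\|\uin\|_1$ on. The class $\mathcal A_\infty$ also contains the lower semicontinuous primitives of all finite signed measures. The scale $t/M$ in item~4 is optimal up to a universal factor, see Example~\ref{ex}.

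A $\BV$-solution in the sense of \cite[Def.~1.1]{LTT26} is a distributional solution on $D_\infty$ such that
\begin{subequations}\label{LTT}
\begin{gather}
u\in L^\infty(0,\infty;\BV(\R))\cap\mathrm C([0,\infty);L^1(\R)),\quad u(0)=\uin,\quad|R|\le1,\quad\D_xu\le1/t,\label{LTTa}\\
\tfrac12\|u(t)\|_2^2+\textstyle\int_0^t\Var u(s)\,ds\le\tfrac12\|\uin\|_2^2\quad\text{for all }t>0,\label{LTTb}\\
-\dx R\in\partial\Psi(u)\ \text{ in }L^2(D_T)\text{ for all }T<\infty,\quad\text{where }\Psi(v):=\textstyle\int_0^T\Var v(t)\,dt,\label{LTTc}\\
\textstyle\esssup_{t>0}\Var R(t)<\infty.\label{LTTd}
\end{gather}
\end{subequations}
Here we read their entropy inequality as non-strict. We read their $\BV$-bound on $R$ as a bound on the variation, since $R$ does not decay at infinity.

For $f\in\BV_\loc(\R)$ let $N(f)$ be the number of changes of monotonicity. This is the supremum of all $k$ for which there are continuity points $x_0<\dots<x_{k+1}$ such that the differences $f(x_{i+1})-f(x_i)$ are nonzero and alternate in sign. For constant $f$ we set $N(f)=0$.

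\begin{thm}[The optimal compatibility condition]\label{thm:BV}
For every $\uin\in\BV(\R)$ there is a distributional solution satisfying \eqref{LTTa}--\eqref{LTTc}, and its velocity is unique. Moreover,
\[
\|\dx R\|_{L^2(D_\infty)}^2\le\Var\uin,\qquad\esssup_{t>0}\Var R(t)=2N(\uin).
\]
Hence a $\BV$-solution in the sense of \cite{LTT26} exists if and only if $N(\uin)<\infty$.
\end{thm}

Call a solution of \eqref{VP} \emph{regular} if it is smooth for $t>0$ and $u^\eps,\dx u^\eps$ are continuous and bounded on every strip $[0,T]\times\R$, $T<\infty$. Equation \eqref{VP} is uniformly parabolic. So every smooth datum that is bounded together with all its derivatives has a regular solution, whose derivatives are all bounded on strips \cite[Ch.~V, Thm.~8.1]{LSU68}. The $H^2$-solutions of \cite{LTT26} are also regular, by Sobolev embedding and interior Schauder estimates.

\begin{thm}[Sharp rate of the plastic limit]\label{thm:rate}
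Let $u$ solve \eqref{PB} with datum $\uin$. For $0<\eps\le1$ let $u^\eps$ be a regular solution of \eqref{VP} with datum $\uin^\eps$. Assume that $|\uin|,|\uin^\eps|\le M$ and $|\int_y^x(\uin^\eps-\uin)|\le\sqrt\eps$ for all $x,y$. Let $0<t\le T<\infty$.
\begin{enumerate}
\item For all $x,y\in\R$ we have $|\int_y^x(u^\eps(t)-u(t))|\le C(M,T)\sqrt\eps\,(1+|x-y|)$.
\item If the data are bounded in $\BV(\R)$, then $\|u^\eps(t)-u(t)\|_2\le C\eps^{1/4}$.
\item If $\uin^\eps=\uin\in\mathrm C_c^\infty(\R)$ is nonnegative and nonzero, then $\|u^\eps(t)-u(t)\|_2\ge c\,\eps^{1/4}$ and $\|u^\eps(t)-u(t)\|_1\ge c$.
\end{enumerate}
The constants $C$ and $c>0$ do not depend on $\eps$.
\end{thm}

No result of \cite{LTT26} is used in the proofs.

\section{Existence of solutions}\label{sec:ex}

\subsection{Burgers steps and plastic steps}

We say that $f\in\BV_\loc(\R)$ has a \emph{peak of height $H$} in an open interval $I$ if there are continuity points $p_-<p<p_+$ in $I$ with $f(p_\pm)<f(p)$ and $f(p)\ge H$. Thus $f$ is monotone on $I$ if and only if neither $f$ nor $-f$ has a peak in $I$.

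A continuous function $R$ with $|R|\le1$ and $R\,\D v=|\D v|$ is called a \emph{stress for} $v\in\BV_\loc(\R)$. In that case $v$ is nondecreasing on open intervals where $R>-1$, and nonincreasing on open intervals where $R<1$. So $v$ is constant on each component $(a,b)$ of $\{|R|<1\}$. We call a bounded component a \emph{crest} if $R(a)=1$ and $R(b)=-1$, and a \emph{trough} if $R(a)=-1$ and $R(b)=1$.

Since $R$ is continuous, crests and troughs are locally finite and alternate. From a crest to the next trough, both included, we have $R<1$, so $v$ is nonincreasing there. From a trough to the next crest $v$ is nondecreasing. The same holds on the half-lines beyond a first or last one, and $v$ is monotone if there are none. This gives:
\begin{itemize}
\item[(S1)] If $v$ has a peak of height $H$ in $I$, then $I$ contains the closure of a crest on which $v\ge H$.
\item[(S2)] $N(v)$ is at most the number of crests and troughs.
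\end{itemize}

\paragraph{The Burgers step.}
Let $v\in\BV(\R)$ have primitive $V$. Then $f=B_\tau v:=(Q_\tau V)'$ is the entropy solution of the Burgers equation at time $\tau$. The following facts are classical \cite{Daf,Eva10}. The map $B_\tau$ is an $L^1$-contraction and increases neither $L^p$-norms nor the variation. We always have $\D f\le1/\tau$, and $\D v\le1/t$ implies $\D f\le1/(t+\tau)$. At a continuity point $x$ of $f$, the infimum in $Q_\tau V(x)$ is attained at $y(x)=x-\tau f(x)$, and $y(\cdot)$ is nondecreasing. Minimality gives
\[
v(y(x)-)\le f(x)\le v(y(x)+).
\]
We draw two conclusions.
\begin{itemize}
\item[(B1)] Suppose that $v$ has no upward jumps and $|f|\le M$ on $I$. If $f$ has a peak of height $H$ in $I$, then $v$ has one in the $M\tau$-neighbourhood of $I$. Indeed, $v$ is then continuous at $y(x)$ with value $f(x)$.
\item[(B2)] $N(f)\le N(v)$. Indeed, let $f$ alternate at the points $x_i$. Choose a continuity point of $v$ slightly to the right of $y(x_i)$ if $f(x_i)$ exceeds its neighbours, and slightly to the left otherwise. These points are in increasing order, because $y(x_i)=y(x_{i+1})$ forces $f(x_i)<f(x_{i+1})$, and $v$ alternates at them.
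\end{itemize}

\paragraph{The plastic step.}
For $f\in\BV(\R)$ let $v=J_\tau f$ minimize $\frac12\|v-f\|_2^2+\tau\Var v$ over $L^2(\R)$. Its Euler--Lagrange equation \cite{BCN02,BF12} is
\begin{equation}\label{EL}
v=f+\tau R',\qquad\text{where $R$ is a stress for $v$ and }R'\in L^2(\R).
\end{equation}
Both $f$ and $v$ tend to zero at infinity. Testing \eqref{EL} with $v$ and with $R'$ gives
\begin{equation}\label{diss}
\tfrac12\|v\|_2^2+\tau\Var v\le\tfrac12\|f\|_2^2,\qquad\Var v+\tau\|R'\|_2^2\le\Var f .
\end{equation}
Let $(\tilde f,\tilde v,\tilde R)$ be a second such triple. Let $\eta\in\mathrm C^2(\R)$ be convex with $\eta'$ bounded, and let $0\le\varphi\in\mathrm C^1_c(\R)$. Since $(R-\tilde R)\D(v-\tilde v)\ge0$, convexity and the chain rule in $\BV$ give
\begin{equation}\label{kato}
\int\varphi\,\eta(v-\tilde v)\le\int\varphi\,\eta(f-\tilde f)-\tau\int\varphi'\,\eta'(v-\tilde v)(R-\tilde R).
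\end{equation}
Let $\varphi\uparrow1$ with $\int|\varphi'|\le2$. If $\eta\ge0$ and $\eta(0)=0$, the last term disappears, so $\int\eta(v-\tilde v)\le\int\eta(f-\tilde f)$. By approximation this holds for all convex $\eta\ge0$ with $\eta(0)=0$. Hence $J_\tau$ is an $L^1$-contraction and does not increase $L^p$-norms. The choice $\tilde f=f(\cdot-h)$, $\eta(r)=(r-h/t)^+$, $h>0$, shows that it preserves the bound $\D f\le1/t$.

\begin{lm}[Peaks in the plastic step]\label{lm:step}
Let $f\in\BV(\R)$ with $\D f\le1/t$, let $v,R$ be as in \eqref{EL}, and let $d>0$.
\begin{enumerate}
\item If $v$ has a peak of height $H$ in $I$ and $|I|\le d$, then $f$ has a peak of height $H+2\tau/d$ in a subinterval of length at most $|I|-2t\tau/d$.
\item Let $p$ be a continuity point of $f$ with $|R(p)|<1$. If $f$ is monotone on every open interval of length $d$ containing $p$, then $|R'(p)|\le2/d$.
\item $N(v)\le N(f)$.
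\end{enumerate}
\end{lm}

\begin{proof}
Let $(a,b)$ be a component of $\{|R|<1\}$, and let $h$ be the value of $v$ on it. We claim that
\begin{equation}\label{ends}
R(a)=1\ \Rightarrow\ f(a-)\le h,\qquad R(b)=-1\ \Rightarrow\ f(b+)\le h.
\end{equation}
If $R(a)=1$, then $v$ is nondecreasing near $a$, so $v(a-)\le h$. Also $\int_x^a(v-f)=\tau(1-R(x))\ge0$ for $x<a$, so $f(a-)\le v(a-)$. The argument at $b$ is the same. The claim applies equally to $(-f,-v,-R)$.

\smallskip\noindent{\bf Proof of 1.: }
By (S1) there is a crest with $[a,b]\subset I$ and $h\ge H$. Since $\int_a^b(f-h)=2\tau$, some continuity point $p\in(a,b)$ satisfies $f(p)\ge h+2\tau/(b-a)$. By \eqref{ends} and $\D f\le1/t$, we have $f(x)\le h+(x-a)/t$ for $x>a$. Hence $p\ge a+2t\tau/(b-a)$, and $f(p_-)<f(p)$ at every continuity point $p_-$ between $a+2t\tau/d$ and $a+2t\tau/(b-a)$. By \eqref{ends} also $f(p_+)<f(p)$ for $p_+$ slightly larger than $b$. So $f$ has the required peak in $(a+2t\tau/d,\sup I)$.

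\smallskip\noindent{\bf Proof of 2.: }
Let $(a,b)$ be the component containing $p$, and suppose that $f(p)>k>h+2\tau/d$. Let $I'$ be the maximal open interval containing $p$ on which $f\ge k$. Then $|I'|\ge d$, since otherwise $f$ has a peak in an interval of length $d$ containing $p$.

On $I'\cap(a,b)$ we have $R'\le(h-k)/\tau<-2/d$. If $a\in I'$, this forces $R(a)=1$, and \eqref{ends} contradicts $f(a-)\ge k$. Likewise $b\notin I'$. So $I'\subset(a,b)$ and $R$ drops by more than $2$ on $I'$, which is impossible. Thus $R'(p)\ge-2/d$. The upper bound follows by changing signs.

\smallskip\noindent{\bf Proof of 3.: }
Take $k$ consecutive crests and troughs, with values $h_1,\dots,h_k$. In the $i$-th one choose a continuity point $p_i$ with $f(p_i)>h_i$ for a crest and $f(p_i)<h_i$ for a trough. The value on a crest is at least the value on an adjacent trough, so $f$ alternates at the $p_i$. By \eqref{ends} we may add one point before the first component and one after the last. Thus $N(f)\ge k$, and (S2) applies.
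\end{proof}

\subsection{Uniform local estimates}

Fix $\tau>0$ and $v_0\in\BV(\R)$ with primitive $V_0$, and put $t_n=n\tau$. For $n\ge1$ define
\begin{equation}\label{scheme}
F_n:=Q_\tau V_{n-1},\quad f_n:=F_n',\quad v_n:=J_\tau f_n=f_n+\tau R_n',\quad V_n:=F_n+\tau R_n .
\end{equation}
The operators $Q_t$ form a semigroup, preserve order, and commute with the addition of constants. So by induction
\begin{equation}\label{basic}
\D f_n\le1/t_n,\qquad\D v_n\le1/t_n,\qquad|V_n-Q_{t_n}V_0|\le t_n .
\end{equation}

\begin{proposition}[No narrow peaks]\label{prop:peak}
Let $M>0$, $n\ge\max\{2,40M^2\}$, and $d:=t_n/(5M)$. Suppose that $|f_m|\le M$ on $(x-2d,x+2d)$ for $n/2\le m\le n$. Then $f_n$ is monotone on every open interval of length $d$ containing $x$.
\end{proposition}

\begin{proof}
Suppose that $f_n$ is not monotone on such an interval $I_0$. The reflection $f(x)\mapsto-f(-x)$ commutes with both steps, so we may assume that $f_n$ has a peak in $I_0$. We show by induction that, for $0\le k\le n/2$, the function $f_{n-k}$ has a peak of height $-M+8kM/n$ in an interval $I_k$ such that
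\[
|I_k|\le d-2kM\tau,\qquad I_k\text{ lies in the $kM\tau$-neighbourhood of }I_0 .
\]
These two properties imply $kM\tau<d/2$, and hence $|f_{n-k}|\le M$ on $I_k$.

The case $k=0$ is clear. Assume the claim for $k$, with $k+1\le n/2$. By (B1), $v_{n-k-1}$ has a peak of the same height in the $M\tau$-neighbourhood of $I_k$. Since $n\ge40M^2$, this neighbourhood has length at most
\[
d+2M\tau\le d':=t_n/(4M).
\]
Apply Lemma~\ref{lm:step}.1 with $d'$ and $t=t_{n-k-1}\ge t_n/2$. The length decreases by at least $t_n\tau/d'=4M\tau$, and the height increases by $2\tau/d'=8M/n$. This proves the claim for $k+1$.

For $k=\lfloor n/2\rfloor>n/4$ the height exceeds $M$, a contradiction.
\end{proof}

\subsection{Limit passage $\tau\to0$}

If $G''\le1/t$ and $h>0$, then
\begin{equation}\label{sc}
\frac{G(x+h)-G(x)}h-\frac h{2t}\le G'(x\pm)\le\frac{G(x)-G(x-h)}h+\frac h{2t}.
\end{equation}
So for such functions local bounds on $G$ give local bounds on $G'$. Locally uniform convergence gives convergence of the derivatives almost everywhere.

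\begin{lm}[Stability of the flow rule]\label{lm:flow}
Let $u^j\to u$ in $L^2_\loc(D_T)$ and $R^j\overset*\rightharpoonup R$ in $L^\infty(D_T)$. Suppose that $|R^j|\le1$, that $\dx R^j$ is bounded in $L^2_\loc(D_T)$, and that $|\D_xu^j|\le R^j\D_xu^j+\delta_j\,dx$ for a.e.\ $t$, with $\delta_j\to0$. Then $(u,R)$ satisfies the flow rule.
\end{lm}

\begin{proof}
We have $\dx R^j\rightharpoonup\dx R$ in $L^2_\loc$, so $R(t,\cdot)$ is continuous for a.e.\ $t$. For $0\le\varphi\in\mathrm C_c^\infty(D_T)$,
\[
\iint\varphi|\D_xu|\le\liminf_j\iint\varphi|\D_xu^j|\le-\lim_j\iint u^j\dx(\varphi R^j)=-\iint u\,\dx(\varphi R)=\iint\varphi R\,\D_xu .
\]
Since $|R|\le1$, equality holds.
\end{proof}

\begin{proposition}[Convergence of the scheme]\label{prop:conv}
Let $U_0\in\mathcal A_T$ and $\tau_j\to0$. Let $v_0^j\in\BV(\R)$ have primitives $V_0^j$ such that
\begin{equation}\label{data}
Q_tV_0^j\to Q_tU_0\quad\text{locally uniformly in }D_T.
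\end{equation}
Run \eqref{scheme} with $\tau_j$ and $V_0^j$. Along a subsequence, $v_n\to u(t)$ in $L^1_\loc(\R)$ whenever $n\tau_j\to t\in(0,T)$, where $(u,R)$ is a solution with trace $U_0$. It satisfies \eqref{sandwich}, $\D_xu\le1/t$, and the monotonicity assertion of Theorem~\ref{thm:main}.4. Also $|u|\le K(1+|x|)$, with $K$ locally bounded in $t\in(0,T)$.
\end{proposition}

\begin{proof}
{\bf Compactness: }
For $t\in(t_{n-1},t_n]$ set
\[
u^j:=v_n,\qquad R^j:=R_n,\qquad\hat U^j:=Q_{t-t_{n-1}}V_{n-1},\qquad\hat u^j:=\dx\hat U^j,\qquad G^j:=\hat U^j+(t-t_{n-1})R_n .
\]
Then $|\hat U^j-Q_tV_0^j|\le t$ and $\D_x\hat u^j\le1/t$. By \eqref{data} and \eqref{sc}, $\hat u^j$ is locally bounded in $D_T$, uniformly in $j$. The function $G^j$ is continuous in $t$, equals $V_n$ at $t_n$, and satisfies
\begin{equation}\label{Gj}
\dt G^j=R^j-(\hat u^j)^2/2,\qquad|G^j-\hat U^j|\le\tau_j .
\end{equation}
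By the Arzel\`a--Ascoli theorem, along a subsequence $G^j$ and $\hat U^j$ converge locally uniformly to a locally Lipschitz function $U$. We may also assume $R^j\overset*\rightharpoonup R$. By \eqref{sc}, both $u^j$ and $\hat u^j$ converge to $u:=\dx U$, almost everywhere and locally boundedly, and $f_n,v_n\to u(t)$ in $L^1_\loc$ if $n\tau_j\to t$.

We obtain \eqref{HJ}, \eqref{sandwich}, and $\D_xu\le1/t$. By \eqref{sandwich} the trace is $U_0$. By \eqref{sandwich} and \eqref{AT}, $|U|\le C(1+x^2)$ locally uniformly in $t$. Then \eqref{sc} with $h=1+|x|$ gives the linear bound on $u$.

\smallskip\noindent{\bf Flow rule: }
Fix a compact subset of $D_T$, and let $M\ge1$ bound all $\hat u^j$ on a sufficiently large compact subset. For large $j$, Proposition~\ref{prop:peak} and Lemma~\ref{lm:step}.2 give $|R_n'|\le10M/t_n$ almost everywhere on the first set where $|R_n|<1$. Where $|R_n|=1$ we have $R_n'=0$ almost everywhere. So Lemma~\ref{lm:flow} applies.

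\smallskip\noindent{\bf Monotonicity: }
Assume \eqref{box}, and let $M'>M$ and $n=\lfloor t/\tau_j\rfloor$. Apply \eqref{sc} to $F_m=\hat U^j(t_m)$ with a small fixed $h$. For large $j$ it shows that $|f_m|\le M'$ on $(x-\frac t{2M},x+\frac t{2M})$ for $n/2\le m\le n$. By Proposition~\ref{prop:peak}, $f_n$ is monotone on every interval of length $t_n/(5M')$ containing $x$. Let $j\to\infty$ and then $M'\downarrow M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.2]
Let $\Pi_j$ be the projection of $\R$ onto $[-j,j]$, and put $V_0^j:=(Q_{1/j}U_0)\circ\Pi_j$ for large $j$. Its derivative lies in $\BV(\R)$ by semiconcavity.

Fix $\theta<T$ and $y_0$ with $U_0(y_0)<\infty$. For large $j$, both $V_0^j$ and $Q_{1/j}U_0$ are at least $-C_\theta-y^2/(2\theta)$, and both are at most $U_0(y_0)$ at $y_0$. So for $(t,x)$ in a compact subset of $D_\theta$, the infima defining their images under $Q_t$ can be restricted to a fixed bounded set. Hence $Q_tV_0^j=Q_{t+1/j}U_0$ on that compact subset for large $j$. This gives \eqref{data}, and Proposition~\ref{prop:conv} applies.
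\end{proof}

\section{Initial traces and uniqueness}\label{sec:un}

\subsection{A maximum principle and the trace}

The following lemma refines the classical uniqueness argument for semiconcave solutions of Hamilton--Jacobi equations \cite[Sec.~3.3]{Eva10}. It needs no continuity of the source in time.

\begin{lm}[Maximum principle]\label{lm:max}
Let $I$ be a bounded open interval. Let $Z$ be Lipschitz on $[t_1,t_2]\times\bar I$, with $Z\le0$ for $t=t_1$ and for $x\in\partial I$. Suppose that
\[
\dt Z+b\,\dx Z\le g\quad\text{a.e.},\qquad b,g\in L^\infty,\qquad\D_xb\le C\ \text{ with }C\ge0.
\]
Suppose also that, for a.e.\ $t$, the function $g(t,\cdot)$ is continuous, and is nonpositive at every point where $Z(t,\cdot)$ attains a positive maximum. Then $Z\le0$.
\end{lm}

\begin{proof}
For $k\ge2$ let $z_k(t):=\|Z^+(t)\|_{L^k(I)}$. Let $\gamma_k(t)$ be the mean of $g^+$ with respect to the measure $(Z^+)^{k-1}dx$, with $\gamma_k(t)=0$ if $Z^+(t)\equiv0$. Multiply the inequality by $(Z^+)^{k-1}$, integrate by parts, and use H\"older's inequality. This gives
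\[
z_k'\le\frac Ck z_k+|I|^{1/k}\gamma_k\quad\text{a.e.},\qquad z_k(t_1)=0 .
\]
If $Z^+(t)\not\equiv0$, the normalized measures concentrate on the set of maximum points as $k\to\infty$. So $\gamma_k\to0$ almost everywhere and boundedly. By Gr\"onwall's inequality, $\max Z^+(t)=\lim_kz_k(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.1]
{\bf Upper bound: }
By \eqref{HJ} and Jensen's inequality, mollifications of $U$ satisfy $\dt U+(\dx U)^2/2\le1$. Integrating along segments gives
\begin{equation}\label{upper}
U(t,x)\le U(s,y)+\frac{(x-y)^2}{2(t-s)}+(t-s),\qquad0<s<t<T.
\end{equation}
So $U(t,\cdot)-t$ increases, as $t\downarrow0$, to a lower semicontinuous function $U_0$. Letting $s\to0$ gives $U(t)\le Q_tU_0+t$. Taking $x=0$ and $t\uparrow T$ in this inequality gives \eqref{AT}.

\smallskip\noindent{\bf Lower bound: }
Fix $(t,x)$ and $t'\in(t,T)$, and put $\kappa:=(t'-t)/(2tt')$. By \eqref{upper},
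\begin{equation}\label{coerc}
U(r,y)+\frac{(x-y)^2}{2(t-r)}\ge U(t',x)-t'+\kappa(x-y)^2\qquad\text{for }0<r<t,\ y\in\R.
\end{equation}
Hence for $0<s<t$ the infimum $m:=Q_{t-s}U(s)(x)$ is attained, at some $y_s$. For $s\le r<t$ set
\[
G(r,y):=m-\frac{(x-y)^2}{2(t-r)}-(r-s),\qquad Z:=G-U .
\]
Then $\partial_rG+(\partial_yG)^2/2=-1$, so $\partial_rZ+u\,\partial_yZ\le0$ by convexity of the square. Moreover $Z(s,\cdot)\le0$, and $Z<0$ for large $|y|$ by \eqref{coerc}. Lemma~\ref{lm:max} gives $Z\le0$. Taking $y=x$ and $r\uparrow t$, we get
\[
U(t,x)+t\ge m=U(s,y_s)+\frac{(x-y_s)^2}{2(t-s)}.
\]
By \eqref{coerc} the points $y_s$ are bounded, so $y_s\to y$ along a sequence $s\to0$. Use $U(s,y_s)\ge U(r,y_s)-r$ for $s<r$, and let first $s\to0$ and then $r\to0$. This gives
\[
U(t,x)+t\ge U_0(y)+\frac{(x-y)^2}{2t}.
\]
Thus $U_0\not\equiv\infty$, and \eqref{sandwich} holds.
\end{proof}

\subsection{Comparison of potentials}

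There is no plain comparison principle for potentials, since $u=0$, $R=R(t)$ is a solution for every measurable $R(t)\in[-1,1]$. We therefore anchor the comparison at one point.

\begin{lm}[Anchored comparison]\label{lm:anchor}
Let $(u,R)$ and $(\tilde u,\tilde R)$ be solutions, and let $W=\pm(U-\tilde U)$ with either sign. Let $[t_1,t_2]\subset(0,T)$. Suppose that $W$ is bounded and $|\tilde u|\le K(1+|x|)$ on $[t_1,t_2]\times\R$. Then, for every $x_0\in\R$,
\[
\sup W(t_2,\cdot)\le m:=\max\Big\{\sup W(t_1,\cdot),\ \max_{[t_1,t_2]}W(\cdot,x_0)\Big\}.
\]
\end{lm}

\begin{proof}
Let $0<\delta\le1$, $K':=K(1+|x_0|)+1$, and
\[
\phi(x):=\log(1+|x-x_0|),\qquad Z:=W-m-\delta\phi-\delta K'(t-t_1).
\]
Let $I=(x_0,x_0+L)$ or $I=(x_0-L,x_0)$. For large $L$ we have $Z\le0$ for $t=t_1$ and on $\partial I$. With $b:=\frac12(u+\tilde u\pm\delta\phi')$, equation \eqref{HJ} gives
\[
\dt Z+b\,\dx Z=\pm(R-\tilde R)-\delta K'-\delta\tilde u\phi'\mp\tfrac12\delta^2(\phi')^2\le\pm(R-\tilde R)=:g .
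\]
Fix a time at which both flow rules hold, and suppose that $g(t,x)>0$ at some $x\in I$. For the upper sign, we have $R>-1$ and $\tilde R<1$ near $x$, so $U$ is convex and $\tilde U$ is concave there. For the lower sign the roles are exchanged. In both cases $W$ is convex near $x$. Since $\phi$ is strictly concave on $I$, the function $Z(t,\cdot)$ is strictly convex near $x$ and has no maximum at $x$.

Lemma~\ref{lm:max} therefore gives $Z\le0$. Let $L\to\infty$ and then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.3]
Assume first that $\tilde u$ has linear growth, locally uniformly in time. By \eqref{sandwich}, $W:=U-\tilde U$ satisfies
\begin{equation}\label{Wbd}
c_1-2t\le W(t,\cdot)\le c_2+2t .
\end{equation}
The function $\omega(t):=\osc W(t,\cdot)$ is lower semicontinuous. We show that it is nonincreasing.

If $\omega(t_1)>0$, choose $x_0$ with $\inf W(t_1)<W(t_1,x_0)<\sup W(t_1)$. Lemma~\ref{lm:anchor}, with both signs, shows that $\omega(t)\le\omega(t_1)$ for $t$ slightly larger than $t_1$. If $\omega(t_1)=0$, the lemma shows that $\omega(t)\to0$ as $t\downarrow t_1$.

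Now suppose that $s<t$ and $\omega(s)<c<\omega(t)$. By lower semicontinuity there is a largest $t_1\in[s,t]$ with $\omega(t_1)\le c$, and $t_1<t$. Either case above contradicts its maximality. So $\omega$ is nonincreasing, and \eqref{Wbd} gives $\omega(t)\le\omega(s)\le c_2-c_1+4s$ for $s<t$. Let $s\to0$.

In particular, every solution has the same velocity as the solution with the same trace built in Section~\ref{sec:ex}. So every solution has linear growth, and the initial assumption is no restriction.

Finally, if $u=\tilde u$, then $R-\tilde R$ depends only on $t$. For a.e.\ $t$ it vanishes $|\D_xu(t)|$-almost everywhere, and hence identically unless $u(t)$ is constant.
\end{proof}

\subsection{Attainment of the datum and extinction}

\begin{proof}[Proof of Theorem~\ref{thm:main}.5]
By uniqueness we may use any convenient approximation. Choose $v_0^j\in\BV(\R)$ with
\[
\|v_0^j-\uin\chi_{(-j,j)}\|_1\le1/j,\qquad|v_0^j|\le\|\uin\|_\infty,\qquad V_0^j(0)=U_0(0).
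\]
Then $|V_0^j-U_0\circ\Pi_j|\le1/j$, and \eqref{data} follows as in the proof of item~2. Both steps preserve the supremum bound, so $|u|\le\|\uin\|_\infty$.

Let $k\in\R$ and $0\le\varphi\in\mathrm C_c^1(\R)$. We use Kru\v{z}kov's entropy inequality in the Burgers steps. In the plastic steps we use \eqref{kato}, with the zero triple and $\eta$ approximating $|\cdot-k|$. Summing gives
\[
\int\varphi|v_n-k|\le\int\varphi|v_0^j-k|+\int|\varphi'|\Big(t_n+\frac12\int_0^{t_n}\big((\hat u^j)^2+k^2\big)\,dt\Big)dx .
\]
By \eqref{Gj}, $\frac12\int_0^{t_n}(\hat u^j)^2dt\le V_0^j-V_n+t_n$. In the limit,
\[
\int\varphi|u(t)-k|\le\int\varphi|\uin-k|+\int|\varphi'|\big(U_0-U(t)+(2+k^2/2)t\big).
\]
The last integral tends to zero as $t\downarrow0$. So for finitely many pairs $(\varphi_i,k_i)$,
\[
\limsup_{t\downarrow0}\int\sum_i\varphi_i\,|u(t)-\uin|\le2\sum_i\int\varphi_i|\uin-k_i| .
\]
A fine partition of unity and suitable $k_i$ make the right-hand side arbitrarily small. Hence $u(t)\to\uin$ in $L^1_\loc$.

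For data in $L^1(\R)$, the contraction property passes from the scheme to the limit by Fatou's lemma. In particular $\|u(t)\|_1\le\|\uin\|_1$, which upgrades the convergence at $t=0$ to $L^1(\R)$. Uniqueness gives the semigroup property, and $\|u(t+h)-u(t)\|_1\le\|u(h)-\uin\|_1$ gives continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.6]
Let $\omega(t):=\osc U(t)$. Comparison with the zero solution, as in the proof of item~3, shows that $\omega$ is nonincreasing.

Suppose $\omega(t_1)>0$, and choose $x_0$ with $\inf U(t_1)<U(t_1,x_0)<\sup U(t_1)$. Apply Lemma~\ref{lm:anchor} with the solutions $(0,\mp1)$, whose potentials are $\mp t$. For $t$ slightly larger than $t_1$ it gives
\[
\sup U(t)\le\sup U(t_1)-(t-t_1),\qquad\inf U(t)\ge\inf U(t_1)+(t-t_1).
\]
So the lower semicontinuous function $\omega(t)+2t$ is nonincreasing as long as $\omega>0$. By \eqref{sandwich}, $\omega(s)\le\osc U_0+2s$, and the upper bound follows as $s\to0$.

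If $U_0$ is monotone, $Q_tU_0$ has the same limits at $\pm\infty$ as $U_0$. Then \eqref{sandwich} gives $\omega(t)\ge\osc U_0-2t$.
\end{proof}

\section{Structure of the stress $R$}\label{sec:R}

\begin{proposition}[The stress is piecewise affine]\label{prop:R}
For every solution and a.e.\ $t$, the function $R(t,\cdot)$ is affine on each crest and trough, and locally constant outside their closures. The velocity $u(t)$ is not monotone on any neighbourhood of such a closure, and $\Var R(t)=2N(u(t))$.
\end{proposition}

\begin{proof}
Let $I$ be an interval with rational endpoints and let $\varphi\in\mathrm C_c^\infty(I)$. The locally Lipschitz function $t\mapsto\int U\varphi''\,dx$ vanishes at all times at which $u(t)$ is constant on $I$. Hence its derivative $\int(R-u^2/2)\varphi''\,dx$ vanishes at almost all such times, and then $\int R\varphi''\,dx=0$. Using countably many $I$ and $\varphi$, we find that for a.e.\ $t$, $R(t,\cdot)$ is affine on every interval on which $u(t)$ is constant.

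Fix such a time at which the flow rule also holds. If $u(t)$ is constant, so is $R(t)$. Otherwise $\{|R|<1\}\ne\R$, and $R$ is affine on each component of this set. As $R$ is bounded, every component is a crest or a trough.

Each component is a maximal interval of constancy of $u(t)$, because $R$ would leave $[-1,1]$ on a larger one. So $u(t)$ is strictly smaller just outside a crest than on it, on both sides, and strictly larger just outside a trough. Thus $N(u(t))$ is at least the number of crests and troughs, and by (S2) equal to it. Each of them contributes $2$ to $\Var R(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.4]
By uniqueness and Proposition~\ref{prop:conv}, only the assertion about $R$ remains. Assume \eqref{box}, and let $x$ lie in a crest or trough $(a,b)$. The monotonicity assertion and Proposition~\ref{prop:R} give $b-a\ge t/(5M)$. Hence $|\dx R(t,x)|=2/(b-a)\le10M/t$. At all other points of differentiability $|R|=1$, so $\dx R=0$.
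\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BV}]
Suppose that \eqref{LTTa} holds and $\dx R\in L^2(D_T)$. Then
\[
-\iint v\,\dx R=\iint R\,\D_xv\le\Psi(v)
\]
for all $v\in L^2(D_T)$ with $\Psi(v)<\infty$. As $\Psi$ is $1$-homogeneous, \eqref{LTTc} is equivalent to equality for $v=u$, that is, to the flow rule. So every pair satisfying \eqref{LTTa} and \eqref{LTTc} is a solution in the sense of Definition~\ref{def:sol}. Its trace is a primitive of $\uin$, and uniqueness follows from Theorem~\ref{thm:main}.

For existence, run the scheme with $v_0=\uin$. Summing \eqref{diss} gives
\[
\tfrac12\|v_n\|_2^2+\tau\sum_{m=1}^n\Var v_m\le\tfrac12\|\uin\|_2^2,\qquad\Var v_n+\tau\sum_{m=1}^n\|R_m'\|_2^2\le\Var\uin .
\]
Lower semicontinuity and Theorem~\ref{thm:main}.5 yield \eqref{LTTa}--\eqref{LTTc} and the bound on $\dx R$.

By (B2) and Lemma~\ref{lm:step}.3, $N(v_n)\le N(\uin)$. The functional $N$ is lower semicontinuous under $L^1_\loc$-convergence of $\BV_\loc$-functions. Indeed, along a subsequence, alternation points can be moved slightly to common continuity points at which the sequence converges. Hence
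\[
N(u(t))\le N(\uin)\le\liminf_{s\downarrow0}N(u(s)),
\]
and Proposition~\ref{prop:R} gives $\esssup_t\Var R(t)=2N(\uin)$.
\end{proof}

\begin{example}[Optimality of the scale $t/M$]\label{ex}
Let $\uin=M\chi_{(0,1)}$ with $M>0$. For $t<M/2$ the solution equals $x/t$ on $(0,ht)$, equals $h$ on the crest $(ht,ht+\ell)$, and vanishes elsewhere. The Rankine--Hugoniot condition and the equation on the crest give
\[
h'=-\frac2\ell,\qquad\ell'=\frac{2t}\ell-\frac h2,\qquad h(0)=M,\quad\ell(0)=1,
\]
and consequently $h^2t/2+h\ell=M-2t$. We claim that $\ell\le204\,t/M$ at some time.

If $M\le20$, take $t=M/4$ and use $\ell\le1+Mt/2$. Now let $M>20$. As long as $\ell>8t/h$, we have $\ell'<-h/4$. Hence $\ell\le1$ and $ht\le\int_0^th<4$, so that $M-2t\le3h$ and $t(M-2t)\le12$. The last inequality fails at $t=24/M$. So $\ell=8t/h$ at a first time $t<24/M$. At that time $h\ge M/4$, and therefore $\ell\le32\,t/M$.

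In this example $\frac d{dt}\frac12\|u\|_2^2=-\Var u-h^3/12$. So \eqref{LTTb} can be strict when shocks are present. For this reason Lemma~\ref{lm:flow} identifies the stress through a bound on $\dx R$, and not through an energy identity as in \cite[Sec.~3]{LTT26}.
\end{example}

\section{The plastic limit, Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

A regular solution of \eqref{VP} has a potential satisfying $\dt U^\eps+(u^\eps)^2/2=\sigma_\eps(\dx u^\eps)$. By the maximum principle $|u^\eps|\le M$. By parabolic $L^1$-contraction, neither $\|u^\eps(t)\|_1$ nor $\Var u^\eps(t)$ increases. We proceed in four steps.

\medskip\noindent{\bf Step 1: An auxiliary family converges to $u$. }
Let $U_0$ be a primitive of $\uin$. For $0<\delta\le\eps$, let $V=V^\delta$ be the potential of the regular solution $v=v^\delta$ of \eqref{VP} with parameter $\delta$, where $V(0)$ is the mollification of $U_0$ at scale $\sqrt\delta$. Then $|V(0)-U_0|\le M\sqrt\delta$ and $|\dt V(0)|\le C(M)$.

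Put $w:=\dx v$. It satisfies
\begin{equation}\label{weq}
\dt w+v\,\dx w+w^2=\dx^2\sigma_\delta(w).
\end{equation}
The maximum principle, applied to $\dt V$ and to \eqref{weq}, gives $|\dt V|\le C(M)$ and $w\le1/t$. So along a subsequence $V^\delta$ converges locally uniformly on $[0,\infty)\times\R$, and $v^\delta$ converges almost everywhere. Also $w$ is bounded in $L^1_\loc(D_\infty)$.

Let $R^\delta:=s_\delta(w)$ and $\psi:=\sqrt{w^2+\delta^2}$. Multiplying \eqref{weq} by $R^\delta$ gives
\[
(\dx R^\delta)^2+\delta\,\dx R^\delta\,\dx w=-\dt\psi-\dx(v\psi)+\dx^2\big(\tfrac12(R^\delta)^2+\delta\psi\big)+\delta^2R^\delta .
\]
The second term on the left is nonnegative. Testing with a cutoff function shows that $\dx R^\delta$ is bounded in $L^2_\loc(D_\infty)$. Moreover $|w|\le R^\delta w+\delta$, and $\delta w\to0$ in $L^1_\loc$. By Lemma~\ref{lm:flow}, the limit is a solution with trace $U_0$. By uniqueness its velocity is $u$.

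\medskip\noindent{\bf Step 2: Proof of item 1. }
We combine the doubling of variables of \cite{CL84} with a concave two-point barrier, as used for instance in \cite{AC09}. Write $U=U^\eps$, $\kappa=\sqrt\eps$, and $\langle x\rangle=\sqrt{1+x^2}$. Put
\[
\omega:=\osc(U(0)-V(0))\le\kappa+2M\sqrt\delta,\qquad A:=M^2+12M(1+T)+5,
\]
and
\[
\Gamma(\zeta):=6\zeta-4\zeta^{3/2}\quad(0\le\zeta\le1),\qquad\Gamma(\zeta):=2\quad(\zeta\ge1).
\]
Then $\Gamma\in\mathrm C^1$, $0\le\Gamma'\le6$, and $\Gamma(\zeta)\ge2\min\{\zeta,1\}$. For $\mu>0$ consider, on $[0,T]\times\R^4$,
\begin{align*}
\Theta:={}&U(t,x)-V(t,x')-U(t,y)+V(t,y')-\frac{(x-x')^2+(y-y')^2}{2\kappa}\\
&-\omega-(1+t)\big(A\kappa+\Gamma(\kappa|x-y|)\big)-\mu(\langle x\rangle+\langle y\rangle).
\end{align*}
The difference $U-V$ is bounded on the strip and $V$ is $M$-Lipschitz in space, so $\Theta$ attains its maximum. Suppose that the maximum is positive. If $t=0$ or $x=y$, then $\Theta\le(M^2-A)\kappa<0$. So at the maximum point $t>0$ and $\zeta:=\kappa|x-y|>0$.

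If $\zeta<1$, put $\lambda:=-(1+t)\eps\Gamma''(\zeta)\ge3\eps\zeta^{-1/2}$. If $\zeta\ge1$, replace $\Gamma$ by the constant $2$, which keeps the point a maximum, and put $\lambda:=0$. The first-order conditions in $x$ and $x'$ give
\[
|u^\eps(t,x)-v(t,x')|\le6(1+T)\kappa+\mu .
\]
Let $p:=\dx^2U(t,x)-\mu\langle x\rangle''$ and $q:=\dx^2V(t,x')$. The second-order conditions for varying $x$ and $x'$ together, $x$ alone, and $x'$ alone give
\[
p\le q-\lambda,\qquad p\le1/\kappa,\qquad q\ge-1/\kappa .
\]
The last two inequalities imply $\eps p-\delta q\le2\kappa$. The first implies that $q\ge\lambda/2$ or $p\le-\lambda/2$. Since $\delta\le\eps$, in either case
\[
s_\eps(p)-s_\delta(q)\le1-s_\eps(\lambda/2)\le\min\{1,2\eps^2/\lambda^2\}\le\tfrac12\Gamma(\zeta).
\]
The equations for $U$ and $V$ now give
\[
\dt U(t,x)-\dt V(t,x')\le\tfrac12\Gamma(\zeta)+\big(2+6M(1+T)\big)\kappa+(M+2/\eps)\mu .
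\]
As $\sigma_\eps$ and $\sigma_\delta$ are odd, the same bound holds for $-\dt U(t,y)+\dt V(t,y')$. Since $\dt\Theta\ge0$ at the maximum,
\[
A\kappa+\Gamma(\zeta)\le\Gamma(\zeta)+\big(4+12M(1+T)\big)\kappa+2(M+2/\eps)\mu .
\]
This is false for small $\mu$, so $\Theta\le0$. Take $x'=x$ and $y'=y$, and let $\mu\to0$. We get
\[
\int_y^x(u^\eps(t)-v^\delta(t))\le\omega+(1+T)(A+6|x-y|)\sqrt\eps\qquad\text{for all }x,y\in\R.
\]
Exchanging $x$ and $y$, and letting $\delta\to0$ by Step~1, proves item~1.

\medskip\noindent{\bf Step 3: Proof of item 2. }
Let $e:=u^\eps(t)-u(t)$, which is bounded in $\BV(\R)$. Put
\[
\bar e(x):=\int_x^{x+1}e,\qquad E(x):=\int_0^1\!\!\int_x^{x+r}e(y)\,dy\,dr .
\]
Then $e=\bar e-E'$, and $|\bar e|+|E|\le C\sqrt\eps$ by item~1. Hence
\[
\|e\|_2^2=\int e\,\bar e+\int E\,\D e\le C\sqrt\eps\,(\|e\|_1+\Var e)\le C\sqrt\eps .
\]

\medskip\noindent{\bf Step 4: Proof of item 3. }
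Let $\uin$ have mass $m>0$ and support in $[-r,r]$, and normalize $U^\eps(0,x)=\int_{-\infty}^x\uin$. Both $Y=U^\eps$ and $Y=m-U^\eps$ are bounded on strips and solve
\[
\dt Y+\tfrac12u^\eps\dx Y=a\,\dx^2Y .
\]
Here $a:=\sigma_\eps(\dx u^\eps)/\dx u^\eps\in(0,2/\eps]$, extended continuously where $\dx u^\eps=0$. The functions $m\exp((2+M)t+\sqrt\eps(r\pm x))$ are supersolutions. At $t=0$ they dominate $U^\eps$ and $m-U^\eps$, respectively. With $L:=r+K/\sqrt\eps$, the maximum principle therefore gives
\[
\int_{-L}^Lu^\eps(t)\ge m-2m\,\mathrm e^{(2+M)t-K}.
\]
On the other hand, $\int_{-L}^Lu(t)\le(m-2t)^+$ by Theorem~\ref{thm:main}.6. Fix $K$ large, independently of $\eps$. Then
\[
\int_{-L}^L(u^\eps(t)-u(t))\ge\tfrac12\min\{2t,m\}.
\]
This is the lower bound in $L^1$. Since $L\le(r+K)/\sqrt\eps$, the Cauchy--Schwarz inequality gives the lower bound in $L^2$. The same inequality shows that the factor $\sqrt\eps$ in item~1 cannot be improved. \qed

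\end{document}
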